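\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb}
\usepackage{fullpage,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ddc}{dd^c}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\begin{document}
\title[Minimal functions: regularity and domination]{Minimal $m$-subharmonic functions: optimal regularity and domination of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

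\begin{abstract}
Let $2\le m\le n$. On every bounded $m$-hyperconvex domain, the minimal functions with nonmaximal Hessian measures are uniformly dense among the continuous functions in $\E_{0,m}$. On strongly $m$-pseudoconvex domains of class $C^3$ they can be chosen $C^{1,1}$ up to the boundary, and they are never $C^2$. This improves the H\"older continuous examples of Do and Nguyen on the ball. We also prove that, on a strongly $m$-pseudoconvex domain, every finite measure vanishing on $m$-polar sets becomes the Hessian measure of a minimal function after the addition of a positive measure of arbitrarily small mass. For compactly supported measures this holds on every $m$-hyperconvex domain.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega\subset\C^n$ be a bounded $m$-hyperconvex domain, and let $\SH_m(\Omega)$ be its cone of $m$-subharmonic functions. With $\ddc=\frac i\pi\partial\bar\partial$ and $\beta=\ddc|z|^2$, the Hessian measure of $u$ and its total mass are
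\[
H_m(u)=(\ddc u)^m\wedge\beta^{n-m},\qquad M(u)=\int_\Omega H_m(u).
\]
The weak theory of this operator goes back to Bedford and Taylor~\cite{BT76} for $m=n$ and to B\l ocki~\cite{Bl05} in general. Following Cegrell~\cite{Ce04}, Lu~\cite{Lu15} extended it to a class $\F_m$ of possibly unbounded functions of finite mass. This class and its subclasses $\E_{0,m}\subset\F_m^a$ are recalled in Section~\ref{sec:criterion}.

Bengtson~\cite{Be17}, for $m=n$, and V.~T.~Nguyen~\cite{Ng18} ordered the finite positive measures on $\Omega$ by
\[
\nu\succeq_m\mu\quad\Longleftrightarrow\quad
\int_\Omega(-\varphi)\,d\nu\ge\int_\Omega(-\varphi)\,d\mu
\quad\text{for all }\varphi\in\E_{0,m}(\Omega)\cap C(\Omega);
\]
see also~\cite{NW}. One calls $\mu$ \emph{maximal} if no other measure $\nu$ of the same mass satisfies $\nu\succeq_m\mu$. One calls $u\in\F_m$ \emph{minimal} if no other $v\in\F_m$ satisfies $v\le u$ and $M(v)=M(u)$. Nguyen showed that $u$ is minimal when $H_m(u)$ is maximal, and asked about the converse.

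Do and Nguyen~\cite[Theorem~1.1]{DN26} recently disproved the converse on the unit ball for $2\le m\le n$. Their functions are H\"older continuous, and the measures are carried by a real hyperplane. For $m=n$ they also gave examples on a product domain. Our first theorem treats all domains and determines the best regularity of a counterexample. We call $\Omega$ \emph{strongly $m$-pseudoconvex} if it has a $C^2$ defining function $\rho$ such that $\rho-|z|^2$ is $m$-subharmonic near $\overline\Omega$.

\begin{theorem}\label{thm:main}
Let $2\le m\le n$, and let $\Omega\subset\C^n$ be a bounded $m$-hyperconvex domain. Every function in $\E_{0,m}(\Omega)\cap C(\overline\Omega)$ is a uniform limit of functions $u\in\E_{0,m}(\Omega)\cap C(\overline\Omega)$ with the following properties.
\begin{enumerate}
\item The function $u$ is minimal in $\F_m(\Omega)$, and $H_m(u)$ has a bounded density with compact support.
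\item The measure $H_m(u)$ is not maximal. In fact, there are minimal functions $u_s\in\E_{0,m}(\Omega)$, $0<s\le1$, all of the same mass, such that $u_1=u$ and
\[
H_m(u_s)\succeq_m H_m(u_r),\qquad H_m(u_s)\ne H_m(u_r)\qquad(0<s<r\le1).
\]
\item If $\Omega$ is strongly $m$-pseudoconvex with $\rho\in C^3$, then $u\in C^{1,1}(\overline\Omega)$.
\end{enumerate}
The regularity in \textup{(iii)} is optimal: on any $\Omega$, the only minimal function of class $C^2(\Omega)$ is $0$.
\end{theorem}

For $m=1$, the Green potential argument of~\cite[Proposition~2.6]{DN26} applies unchanged to any $1$-hyperconvex domain. Thus, whatever the domain, minimality and maximality are equivalent exactly when $m=1$.

The measures in Theorem~\ref{thm:main}, like those in~\cite{DN26}, have nowhere dense support. One might therefore expect minimality to impose some weaker kind of thinness on $H_m(u)$. The second theorem shows that it does not.

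\begin{theorem}\label{thm:domination}
Let $2\le m\le n$, and let $\mu$ be a finite positive measure on a bounded $m$-hyperconvex domain $\Omega$ that vanishes on $m$-polar sets. Assume that $\Omega$ is strongly $m$-pseudoconvex, or that $\mu$ has compact support. Then for every $\eps>0$ there is $u\in\F_m^a(\Omega)$, minimal in $\F_m(\Omega)$, such that
\[
H_m(u)\ge\mu,\qquad M(u)<\mu(\Omega)+\eps.
\]
\end{theorem}

For example, the ball carries a minimal function with $H_m(u)\ge\beta^n$ everywhere. Maximality behaves in the opposite way: if $\mu\le\mu'$ and $\mu'$ is maximal, then so is $\mu$, because $\nu\succeq_m\mu$ implies $\nu+(\mu'-\mu)\succeq_m\mu'$. Hence every nonmaximal $\mu$ in Theorem~\ref{thm:domination} produces a counterexample, and the theorem is false for $m=1$.

We do not know whether Theorem~\ref{thm:domination} holds when neither of its two alternative assumptions is satisfied, and we do not claim that its functions are bounded. In Theorem~\ref{thm:main}(iii), the regularity is asserted for $u$ only, not for the competitors $u_s$ with $s<1$.

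Section~\ref{sec:criterion} derives a minimality criterion from an inequality of Xing. Section~\ref{sec:examples} proves Theorem~\ref{thm:main}, using envelopes of obstacles that have concave corners along a dense family of hyperplanes. Section~\ref{sec:domination} proves Theorem~\ref{thm:domination} by modifying a potential near finitely many affine slices and iterating.

\section{A minimality criterion on arbitrary domains}\label{sec:criterion}

Fix $R$ with $\overline\Omega\subset\{|z|<R\}$. The class $\E_{0,m}$ consists of the bounded functions in $\SH_m(\Omega)$ with boundary limit zero and finite mass. Decreasing limits of sequences in $\E_{0,m}$ with bounded masses form $\F_m$. We write $u\in\F_m^a$ if moreover $H_m(u)$ vanishes on $m$-polar sets. For $u_1,\dots,u_m\in\F_m$, put
\[
M(u_1,\dots,u_m)=\int_\Omega\ddc u_1\wedge\dots\wedge\ddc u_m\wedge\beta^{n-m},
\]
and extend this multilinearly to differences. We use the following known facts; see~\cite{Lu15,HP17} and the account in~\cite{EG}. Here $h$ is any bounded nonpositive function in $\SH_m(\Omega)$.

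\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Each of $\E_{0,m}$, $\F_m^a$, $\F_m$ is a convex cone and contains every nonpositive $m$-subharmonic majorant of its members. Every function in $\F_m$ is a decreasing limit of functions in $\E_{0,m}\cap C(\overline\Omega)$. The integrals $\int(-h)\ddc u_1\wedge\dots\wedge\ddc u_m\wedge\beta^{n-m}$ converge along such approximations, and they increase when the $u_i\in\F_m$ decrease. Integration by parts holds in $\F_m$, and two functions in $\F_m$ that agree outside a compact set have equal masses. A decreasing sequence in $\F_m$ with bounded masses has its limit in $\F_m$, and the Hessian measures converge weakly.
\item $M(u_1,\dots,u_m)\le\prod_iM(u_i)^{1/m}$~\cite[Proposition~3.3]{HP17}. Hence $M^{1/m}$ is subadditive.
\item If $a,b$ are $m$-subharmonic, and both are locally bounded or both lie in $\F_m^a$, then
\[
H_m(\max\{a,b\})\ge\one_{\{a\ge b\}}H_m(a)+\one_{\{a<b\}}H_m(b).
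\]
\item A finite measure $\mu$ vanishing on $m$-polar sets equals $H_m(u_\mu)$ for a unique $u_\mu\in\F_m^a$~\cite[Theorem~2]{Lu15}. If $\mu\le\mu'$, then $u_{\mu'}\le u_\mu$, since $\max\{u_\mu,u_{\mu'}\}$ has Hessian measure $\mu$ by (F1) and (F3).
\item If $v\le u$ in $\F_m$, then
\begin{equation}\label{xing}
\int_\Omega(u-v)^m\,\ddc h\wedge\beta^{n-1}\le m!\,R^{2m-2}\int_\Omega(-h)\bigl(H_m(v)-H_m(u)\bigr).
\end{equation}
This is Xing's inequality~\cite{Xi96,NP09}, in the form of~\cite[Proposition~2.1(a)]{EG}. Taking $u=0$ gives $\|v\|_{L^1(\Omega)}\le CM(v)^{1/m}$.
\end{enumerate}

The next criterion extends~\cite[Proposition~2.3]{DN26} and the second assertion of~\cite[Theorem~1.2]{DN26} to all domains and all orders. Write $z=(\zeta,w)\in\C\times\C^{n-1}$, $\pi(z)=\zeta$, and $D=\{|\zeta|<2R\}$.

\begin{proposition}\label{prop:criterion}
If $u\in\F_m(\Omega)$ and $\pi_*H_m(u)$ is maximal on $D$, then $u$ is minimal. This is the case when $H_m(u)$ is carried by $\{\operatorname{Re}\zeta\in X\}$ for a compact nowhere dense set $X\subset[-R,R]$.
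\end{proposition}

\begin{proof}
Let $v\le u$ and $M(v)=M(u)$. By (F1), applied to functions $h$ of $\zeta$ alone, we have $\pi_*H_m(v)\succeq_1\pi_*H_m(u)$ on $D$. The two projections are therefore equal. For $h=|\zeta|^2-R^2$ the right-hand side of~\eqref{xing} vanishes. Thus $u=v$ almost everywhere, and hence everywhere.

For the second assertion, let $\lambda$ be a finite measure on $Y=X+i[-R,R]$, and let $\eta\succeq_1\lambda$ have the same mass. By monotone approximation, $\int\varphi\,d\eta\le\int\varphi\,d\lambda$ for every bounded subharmonic $\varphi$ on $D$. The compact set $Y$ has connected complement, so it is polynomially convex. The choices $\varphi=(|P|-\max_Y|P|)_+$, with $P$ a polynomial, show that $\eta$ is carried by $Y$. The choices $\varphi=\pm\operatorname{Re}P$ show that $\eta$ and $\lambda$ agree on polynomials. Since $Y$ also has empty interior, polynomials are dense in $C(Y)$ by Lavrentiev's theorem. Hence $\eta=\lambda$.
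\end{proof}

\section{Counterexamples of optimal regularity}\label{sec:examples}

\subsection{Envelopes of semiconcave obstacles}

Let $\phi\le0$, $\phi\not\equiv0$, be a function on $\C^n$ with compact support in $\Omega$, such that $\phi-A|z|^2$ is concave for some $A>0$. In particular, $\phi$ is Lipschitz. Put
\begin{equation}\label{envelope}
u=\sup\{\psi\in\SH_m(\Omega):\psi\le\phi\},\qquad K=\{z\in\Omega:u(z)=\phi(z)\}.
\end{equation}
A large multiple of any nonzero function in $\E_{0,m}$ lies below $\phi$. Walsh's theorem~\cite[Proposition~3.2]{Bl05} therefore gives $u\in\E_{0,m}\cap C(\overline\Omega)$. Since $u<0$ in $\Omega$, the set $K$ is compact. The usual balayage argument shows that $H_m(u)$ is carried by $K$. By the comparison principle, if $O\subset\Omega$ is open and $\psi\in\SH_m(O)\cap C(\overline O)$, then
\begin{equation}\label{comparison}
\psi\le u\ \text{ on }\partial O\cup(K\cap O)\quad\Longrightarrow\quad\psi\le u\ \text{ on }O.
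\end{equation}

For $m=n$, Dinew~\cite{Di17} proved global $C^{1,1}$ regularity of envelopes of $C^{3,1}$ obstacles. We need all $m$, and obstacles with corners. The proof below combines the second differences of~\cite{BT76} with a finite-difference form of the boundary barriers of~\cite{CKNS}.

\begin{proposition}\label{prop:regularity}
If $\Omega$ is strongly $m$-pseudoconvex with $\rho\in C^3$, then $u\in C^{1,1}(\overline\Omega)$.
\end{proposition}

\begin{proof}
Extend $\rho$ to a $C^3$ function on $\C^n$. The definition of $u$ and Hopf's lemma give $C_1\rho\le u\le c_1\rho$ in $\Omega$, with $0<c_1<C_1$. For $\xi\in\partial\Omega$, let $\mathbf n(\xi)$ be the outer unit normal and put $\xi_\delta=\xi-\delta\mathbf n(\xi)$. Throughout, $\delta>0$ is small, and constants do not depend on $\xi$ or $\delta$. We first prove
\begin{equation}\label{tangential}
|u(\xi'_\delta)-u(\xi_\delta)|\le C\delta|\xi'-\xi|\qquad(\xi,\xi'\in\partial\Omega).
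\end{equation}
Put $s=|\xi'-\xi|$. Choose a unitary matrix $U$ with $U\mathbf n(\xi)=\mathbf n(\xi')$ and $\|U-I\|\le Cs$, and set
\[
Tz=\xi'+U(z-\xi),\qquad \lambda=|\nabla\rho(\xi')|/|\nabla\rho(\xi)|.
\]
Then $|\lambda-1|\le Cs$, and $|Tz-z|\le Cs$ for $|z|\le R$. The function $\rho\circ T-\lambda\rho$ and its gradient vanish at $\xi$, and its second derivatives are $O(s)$ because $\rho\in C^3$. Hence
\[
|\rho(Tz)-\lambda\rho(z)|\le Cs|z-\xi|^2\qquad(z\in\overline\Omega).
\]
Let $O=\Omega\cap T^{-1}\Omega$. We claim that $u(Tz)-u(z)\le C_2s|z-\xi|^2$ on $\partial O\cup(K\cap O)$. If $z\in\partial\Omega$, the left-hand side is nonpositive. If $Tz\in\partial\Omega$, it is at most $C_1|\rho(z)|$, and the last display applies. If $z\in K$, it is at most $\phi(Tz)-\phi(z)\le Cs$, while $|z-\xi|$ is bounded below. This proves the claim. The function $u\circ T+C_2s(\rho-|z-\xi|^2)$ is $m$-subharmonic, so by~\eqref{comparison} it lies below $u$ on $O$. Evaluation at $\xi_\delta$, where $T\xi_\delta=\xi'_\delta$, and symmetry give~\eqref{tangential}.

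Next fix $\xi$ and $\delta$, and put $b=u(\xi_\delta)/\rho(\xi_\delta)\in[c_1,C_1]$. We show that
\begin{equation}\label{expansion}
|u(z)-b\rho(z)|\le C\delta^2\qquad(z\in\overline\Omega,\ |z-\xi|\le\delta).
\end{equation}
Let $S=\{z\in\Omega:\operatorname{dist}(z,\partial\Omega)<\delta\}$, a set disjoint from $K$. Estimate~\eqref{tangential} also holds for $\rho$, and $u-b\rho$ vanishes at $\xi_\delta$ and on $\partial\Omega$. Therefore
\[
|u-b\rho|\le C\delta(|z-\xi|+\delta)\le c_1|z-\xi|^2+C_3\delta^2\qquad\text{on }\partial S.
\]
Since $b\ge c_1$, the function $b\rho-c_1|z-\xi|^2-C_3\delta^2$ is $m$-subharmonic. By~\eqref{comparison} it lies below $u$ in $S$. On the other hand, $\Delta(\rho^2)$ is bounded below by a positive constant near $\partial\Omega$. So for a fixed large $N$, the function $u-b\rho-c_1|z-\xi|^2+N\rho^2$ is subharmonic in $S$. It is at most $C\delta^2$ on $\partial S$, hence in $S$. These two bounds give~\eqref{expansion}.

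Finally, let $y\in\C^n$ be small and $O=\{z\in\Omega:z\pm y\in\Omega\}$. If $z\in\partial O$, the three points $z,z\pm y$ lie in $\overline\Omega$ and one of them lies on $\partial\Omega$. Then~\eqref{expansion} with $\delta=2|y|$ gives
\[
\tfrac12\bigl(u(z+y)+u(z-y)\bigr)-C|y|^2\le u(z).
\]
The same inequality holds on $K\cap O$, because $u\le\phi$ and $\phi-A|z|^2$ is concave. By~\eqref{comparison} it holds on $O$. Thus the real Hessian of $u$ is bounded above in $\Omega$ in the sense of distributions. Its trace is nonnegative, so it is bounded. As the boundary is of class $C^3$, we obtain $u\in C^{1,1}(\overline\Omega)$.
\end{proof}

\subsection{An obstacle with dense corners}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_0\in\E_{0,m}\cap C(\overline\Omega)$, extended by zero to $\C^n$. We may assume that $\ell_0=\min u_0<0$. Take $0<\eps<|\ell_0|$ and put $L=\{u_0\le-\eps\}$. If $A$ is large, then for every $y\in L$ the paraboloid $A|z-y|^2+u_0(y)$ is at least $u_0-\eps$ on $\C^n$, and at least $1+|z|$ outside a fixed compact subset of $\Omega$. Choose finitely many of these paraboloids $q_1,\dots,q_N$ with $\min_iq_i\le u_0+\eps$ on $L$, the first one centered at a minimum point $y_1=(\zeta_1,w_1)$ of $u_0$.

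Write $x=\operatorname{Re}\zeta$, and let $(r_k)_{k\ge1}$ be a dense sequence in $[-R,R]$. For small $\eta>0$, define
\begin{gather*}
F(x)=\eta\sum_{k\ge1}2^{-k}|x-r_k|,\\
\phi_1=q_1-\eps-F(x),\qquad\phi_i=q_i-F(x)\quad(i\ge2),\qquad\phi=\min\{0,\phi_1,\dots,\phi_N\}.
\end{gather*}
We take $\eta$ so small that $F\le\eps/2$ on $\Omega$ and $\phi$ has compact support in $\Omega$. The function $\Psi=A|z|^2-\phi$ is convex, and $u_0-3\eps\le\phi\le u_0+\eps$ on $\Omega$. Let $u$ and $K$ be given by~\eqref{envelope}. Then $|u-u_0|\le3\eps$, and Proposition~\ref{prop:regularity} gives~(iii).

We prove~(i). Suppose that $z_0\in K$ lies on a hyperplane $\{x=r_k\}$. Then $u(z_0)=\phi_i(z_0)$ for some $i$, and $u\le\phi_i$. Because of the corner of $F$ at $r_k$, the mean of $\phi_i$ over the ball of radius $s$ about $z_0$ is at most $\phi_i(z_0)-cs+As^2$, with $c>0$. For small $s$ this contradicts the submean inequality for $u$. Hence the projection of $K$ to the $x$-axis is a compact set that misses every $r_k$, and $u$ is minimal by Proposition~\ref{prop:criterion}. Moreover, $u+\Psi\le A|z|^2$ with equality on $K$, so (F3) gives
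\[
H_m(u)=\one_KH_m(u)\le\one_KH_m(u+\Psi)\le A^m\one_K\beta^n.
\]

To prove~(ii), we find a product measure below $H_m(u)$. On $\Omega$ the functions $0,\phi_2,\dots,\phi_N$ are at least $\ell_0-\eps/2$, whereas $\phi_1(y_1)\le\ell_0-\eps$. Consequently, an affine minorant of $\phi_1$ with slope at most $\eps/(4R)$ lies below $\phi$ on $\Omega$, and hence below $u$.

Let $f(x)=A(x-\operatorname{Re}\zeta_1)^2-F(x)$, and let $\hat f$ be its convex envelope on $\R$. The function $\hat f$ is locally affine on $\{\hat f<f\}$, and at all other points it is touched from above by a parabola. Thus $\hat f\in C^1$, and the measure $\hat f''$ is carried by $\{\hat f=f\}$. The minimum set of $\hat f$ is a compact interval within distance $\eta/A$ of $\operatorname{Re}\zeta_1$, and $\hat f''$ gives positive mass to each of its neighborhoods. Put
\[
g(z)=\hat f(x)+A\bigl(\operatorname{Im}(\zeta-\zeta_1)\bigr)^2+A|w-w_1|^2+\ell_0-\eps.
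\]
This is a convex minorant of $\phi_1$. If $\eta$ was chosen small enough, the minimum set of $g$ has a neighborhood $V=V'\times\{|w-w_1|<r_0\}\Subset\Omega$ on which $|\nabla g|\le\eps/(4R)$. The tangent affine functions of $g$ show that $g\le u$ on $V$. At the points of $V$ where $\hat f(x)=f(x)$ we have $g=\phi_1\ge u$, so $g=u$ there. Also
\[
H_m(g)\ge m\,\ddc\hat f\wedge(A\,\ddc|w|^2)^{m-1}\wedge\beta^{n-m}
=c\,\hat f''\otimes d(\operatorname{Im}\zeta)\otimes dV(w),\qquad c>0.
\]
By (F3), it follows that $H_m(u)\ge\lambda\otimes\tau_1$. Here $\lambda$ is a nonzero measure on $V'$, and $\tau_s$ denotes normalized volume on $\{|w-w_1|<sr_0\}$. By~(i), $\lambda$ has a bounded density.

As in~\cite{DN26}, we now shrink the balls in the $w$-variable. Put
\[
\mu_s=H_m(u)-\lambda\otimes\tau_1+\lambda\otimes\tau_s,\qquad u_s=u_{\mu_s}\qquad(0<s\le1).
\]
Since $m\ge2$, an $m$-subharmonic function is subharmonic in $w$, so its ball averages increase with the radius. Hence $\mu_s\succeq_m\mu_r$ for $s<r$, and these measures are distinct. They all have the same projection under $\pi$, so every $u_s$ is minimal by Proposition~\ref{prop:criterion}. Each $\mu_s$ has a bounded density with compact support. It is therefore dominated by the Hessian measure of a function in $\E_{0,m}$, and $u_s\in\E_{0,m}$ by (F4) and (F1).

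For the last assertion, let $u\in\F_m\cap C^2(\Omega)$ be nonzero. By (F5), the density of $H_m(u)$ is positive somewhere. Near such a point, $\ddc u$ lies in the interior of the cone of $m$-positive forms. Subtracting a small smooth bump function supported there gives a smaller function in $\F_m$ with the same mass. Thus $u$ is not minimal.
\end{proof}

\section{Minimal functions dominating a given measure}\label{sec:domination}

Write $z=(x,t)\in\C^p\times\C^{m-1}$, where $p=n-m+1$. For an $m$-subharmonic function $a$, let $\sigma_a=\Delta_xa$ be its Laplacian in $x$. It is a positive constant multiple of
\[
\ddc a\wedge(\ddc|t|^2)^{m-1}\wedge\beta^{n-m},
\]
and so it is a positive measure. If $a$ is continuous, every slice $a(\cdot,t)$ is subharmonic, and $\sigma_a$ is the integral of the measures $\Delta a(\cdot,t)$ against $dV(t)$.

We treat the two cases of Theorem~\ref{thm:domination} together, with the following notation.
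\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $\Omega$ is strongly $m$-pseudoconvex, let $\rho$ be its defining function and $G=G^+=\Omega$.
\item In the case of compact support, take a continuous, negative, strictly $m$-subharmonic exhaustion $\rho_0$ of $\Omega$~\cite{ACH18}. For a number $c_0>0$ to be chosen, put $G=\{\rho_0<-c_0\}$ and $G^+=\{\rho_0\le-c_0\}$. Take $\rho\in\E_{0,m}\cap C(\overline\Omega)$ equal to $|z|^2-R^2$ on $G$.
\end{enumerate}
In both cases $\rho\in\E_{0,m}$, and $\rho-|z|^2$ is $m$-subharmonic on $G$. Hence (F2) gives
\begin{equation}\label{sigma-bound}
\sigma_a(G)\le CM(a,\rho,\dots,\rho)\le C'M(a)^{1/m}\qquad(a\in\F_m).
\end{equation}

\subsection{A linear consequence of equal masses}

The first half of the argument in case (A) is modeled on Rees's theorem for nested ideals of equal multiplicity. See~\cite{KR} for the relation between mixed masses and mixed multiplicities.

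\begin{lemma}\label{lem:linear}
Let $v\le u$ in $\F_m$ and $M(v)=M(u)$. In case \textup{(B)}, assume that $H_m(u)$ is carried by $G^+$. Then, for every nonnegative $\psi\in C^\infty(\C^n)$,
\[
\int_\Omega(u-v)\,\Delta_x\psi\,dV\le\int_{G^+}\psi\,d\sigma_u.
\]
\end{lemma}

\begin{proof}
In case (B), take $h=\max\{\rho_0,-c_0\}$ in~\eqref{xing}. The integral on the right is at most $c_0M(v)-c_0M(u)=0$, so $u=v$ almost everywhere outside the compact set $G^+$. Thus $\Delta_x(u-v)=\sigma_u-\sigma_v$ is supported in $G^+$, and the assertion follows.

Consider case (A). Fix $m-2$ arguments of $M$ in $\F_m$, and let $B$ be the bilinear form in the remaining two. Then
\[
B(a,b)^2\le B(a,a)B(b,b)\qquad(a,b\in\F_m),
\]
as in~\cite[Lemma~5.4]{Ce04}. Indeed, when all the functions lie in $\E_{0,m}$, one applies the Cauchy--Schwarz inequality to the energy
\[
\int_\Omega(-a)\ddc b\wedge\ddc h\wedge T=\int_\Omega(-h)\ddc a\wedge\ddc b\wedge T,
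\]
where $h\in\E_{0,m}$ and $T$ is the product of the fixed factors. One then lets $h\searrow-1$ and uses (F1). It follows that $B(a-b,a-b)\ge0$, so $B$ is positive semidefinite on $\F_m-\F_m$.

We claim that, for $0\le k\le m-1$ and all $a_i\in\{u,v\}$,
\[
M(v-u,a_1,\dots,a_{m-1-k},\underbrace{\rho,\dots,\rho}_{k})=0.
\]
For $k=0$ this holds because all mixed masses of $u$ and $v$ lie between $M(u)$ and $M(v)$. Suppose it holds for some $k\le m-2$, and let $B$ be the form in the first two arguments. Then $B(v-u,v-u)=0$. Semidefiniteness gives $B(v-u,\rho)=0$, which is the claim for $k+1$.

Put $S=(\ddc\rho)^{m-1}\wedge\beta^{n-m}$ and $h_\delta=(1+\rho/\delta)_+^2-1\in\E_{0,m}$. For small $\delta$,
\[
\ddc h_\delta\wedge S\ge2\delta^{-2}\one_{\{\rho>-\delta\}}\,d\rho\wedge d^c\rho\wedge\beta^{n-1}\ge c\,\delta^{-2}\one_{\{\rho>-\delta\}}\,dV.
\]
Since $h_\delta\to-1$ boundedly as $\delta\to0$, integration by parts and the claim for $k=m-1$ give
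\begin{equation}\label{flux}
\frac c{\delta^2}\int_{\{-\delta<\rho<0\}}(u-v)\,dV\le\int_\Omega(-h_\delta)\ddc(v-u)\wedge S\longrightarrow0.
\end{equation}
Take $\chi_\delta\in C_c^\infty(\Omega)$ with $0\le\chi_\delta\le1$, equal to $1$ on $\{\rho\le-\delta\}$, and with $C^2$ norm $O(\delta^{-2})$. Then
\[
\int_\Omega(u-v)\Delta_x(\chi_\delta\psi)\,dV=\int_\Omega\chi_\delta\psi\,d(\sigma_u-\sigma_v)\le\int_\Omega\psi\,d\sigma_u.
\]
By~\eqref{flux}, the left-hand side tends to $\int_\Omega(u-v)\Delta_x\psi\,dV$.
\end{proof}

\subsection{Modification near a slice}

Call $\varphi\in C^\infty(\C^p)$ a \emph{weight} if $\varphi\ge0$, $\Delta\varphi\ge1$, and $\varphi\le R^2+4$ for $|x|\le R$. There are weights that are arbitrarily small on a given finite set $Z$. To see this, take disjoint closed balls $B_y$ of radius less than $1$ about the points $y\in Z$. For small $\eta>0$, the function $|x|^2+2+\eta\sum_{y\in Z}\log|x-y|$ exceeds $1$ outside these balls. In each $B_y$ replace it by its maximum with $|x-y|^2$, and then mollify.

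The next lemma moves the Laplacian of a slice to a set where some weight is small, while preserving a lower bound for the Hessian measure. This is where $m\ge2$ is needed. The gluing uses Richberg's method~\cite{Ri68} and a logarithmic pole along the slice, as in~\cite{DP04}.

\begin{lemma}\label{lem:slice}
Let $O\subset G$ be open, let $a\in\SH_m(O)$ be continuous, and let $\nu$ be a measure on $O$ with $\nu\le H_m(a)$ and $\nu\le N\sigma_a$ for some $N$. Let $A\times\{t_0\}\subset O$ be compact, put $\alpha=\one_A\Delta a(\cdot,t_0)$, and let $\eps>0$. Then there are a continuous $b\in\SH_m(O)$, a weight $\varphi$, and a measure $\alpha'$ on $\C^p$ with the same mass as $\alpha$, such that:
\begin{enumerate}
\item $b-a-\eps\rho$ has compact support in $O$, and $H_m(b)\ge\nu$;
\item $\int\varphi\,d\alpha'<\eps$;
\item for all $t$ near $t_0$, we have $\Delta b(\cdot,t)\ge\alpha'$ and $\int|b-a-\eps\rho|(x,t)\,dV(x)<\eps$.
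\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\alpha\ne0$. Choose open sets $A\times\{t_0\}\subset V\Subset O'\Subset O$ and $\chi\in C_c^\infty(O')$ with $0\le\chi\le1$ and $\chi=1$ on $\overline V$. Let $\delta>0$ be so small that $\eps\rho+4\delta\chi$ is $m$-subharmonic. Denote by $V_0\subset L_0\subset O_0$ the slices of $V$, $\overline{O'}$, $O$ at $t_0$, and put $U=a(\cdot,t_0)$.

We first modify $U$. Take finitely supported measures $\alpha_k$ on $A$, of the same mass as $\alpha$, converging weakly to $\alpha$. Let $\Gamma$ be the fundamental solution of the Laplacian in $\C^p$. The subharmonic functions $U_k=U+\Gamma*(\alpha_k-\alpha)$ converge to $U$ in $L^1_{\rm loc}(O_0)$, and locally uniformly off $A$. By Hartogs' lemma, for some large $k$,
\[
U_k<U+\delta\ \text{ on }L_0,\qquad U_k>U-\delta\ \text{ on }L_0\setminus V_0,\qquad\int_{L_0}|U_k-U|\,dV<\delta.
\]
Choose a weight $\varphi$ with $\int\varphi\,d\alpha_k<\eps$. Let $U'$ and $\alpha'$ be the convolutions of $U_k$ and $\alpha_k$ with a radial mollifier. If its radius is small, then $U'$ satisfies the same three inequalities, $\supp\alpha'\subset V_0$, and~(ii) holds. Moreover, $\Delta U'\ge\alpha'$.

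Near $L_0\times\{t_0\}$, define
\[
g(x,t)=U'(x)-\delta+\theta\bigl(|x|^2+a(x,t)\bigr)+2\Lambda|t-t_0|^2.
\]
Fix $\theta>0$ so small that $g(\cdot,t_0)-U$ is negative on $L_0$, exceeds $-2\delta$ on $L_0\setminus V_0$, and has $L^1(L_0)$ norm at most $C\delta$, where $C$ depends only on $R$ and $p$.

The eigenvalues of the complex Hessian of $U'+\theta|x|^2+\Lambda|t-t_0|^2$ are $\Lambda$, repeated $m-1$ times, and bounded functions $\lambda_1,\dots,\lambda_p$ with $\sum\lambda_i\ge\theta$. Their $j$-th elementary symmetric function is $\binom{m-1}j\Lambda^j+O(\Lambda^{j-1})$ for $j<m$, and $\Lambda^{m-1}\sum\lambda_i+O(\Lambda^{m-2})$ for $j=m$. For large $\Lambda$ this function is therefore $m$-subharmonic. So is $g$, and
\[
H_m(g)\ge H_m(\theta a+\Lambda|t-t_0|^2)\ge c\,\theta\Lambda^{m-1}\sigma_a\ge\nu.
\]

By continuity, there is $s\in(0,1)$ such that on $\overline{O'}\cap\{|t-t_0|\le s\}$ the function $g$ is defined, $g<a$, and $g>a-2\delta$ outside $V$. Put $a'=a+\gamma\log|t-t_0|$. We take $\gamma>0$ so small that, on $\overline{O'}$, we have $g<a'$ where $|t-t_0|=s$, and $|a'-a|<\delta$ where $|t-t_0|\ge s$. On $O'$ define
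\[
\Theta=\begin{cases}\max\{g,a'\},&|t-t_0|<s,\\ a',&|t-t_0|\ge s.\end{cases}
\]
This function equals $g$ for $t$ near $t_0$. It is continuous and $m$-subharmonic, and $H_m(\Theta)\ge\nu$ by (F3). Also $\Theta<a+\delta$ on $O'$, and $\Theta>a-2\delta$ on $O'\setminus V$. Finally, put
\[
b=\eps\rho+\begin{cases}
\Theta+3\delta&\text{on }V,\\
\max\{\Theta+\delta(4\chi-1),\,a\}&\text{on }O'\setminus V,\\
a&\text{on }O\setminus O'.
\end{cases}
\]
The first entry of the maximum is strictly larger on $\partial V$, and the second is strictly larger where $\chi=0$. Hence $b$ is continuous and $m$-subharmonic, and (F3) gives~(i). For $t$ near $t_0$ we have $b=\eps\rho+g+3\delta$ on $V$, so $\Delta b(\cdot,t)\ge\alpha'$. On $O'$ we have $|b-a-\eps\rho|\le|\Theta-a|+3\delta$. The integral in~(iii) is thus $O(\delta)$ at $t=t_0$, and it is continuous in $t$. It suffices to have taken $\delta$ small.
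\end{proof}

\subsection{Almost minimal functions and their limit}

\begin{proposition}\label{prop:step}
Let $\mu$ be as in Theorem~\ref{thm:domination}, let $\omega\in C_c(\Omega)$ with $0\le\omega\le1$, and let $\eps_0>0$. There are $u\in\F_m^a$ and $\eta>0$ such that $H_m(u)\ge\mu$, $M(u)<\mu(\Omega)+\eps_0$, and
\begin{equation}\label{almost}
v\in\F_m,\quad v\le u,\quad M(v)\le M(u)+\eta\quad\Longrightarrow\quad\int_\Omega\omega(u-v)\,dV<\eps_0.
\end{equation}
In case \textup{(B)}, the measure $H_m(u)$ has compact support.
\end{proposition}

\begin{proof}
In case (B), choose $c_0$ so that $G$ contains $\supp\mu\cup\supp\omega$ and $\sigma_{u_\mu}(G^+\setminus G)=0$. The second condition excludes only countably many values. The construction depends on a small parameter $\eps>0$. Constants $C$ are independent of $\eps$, and $o(1)$ denotes a quantity that tends to zero with $\eps$, uniformly in all later choices.

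\emph{Step 1: a continuous subsolution for most of $\mu$.} We adapt a device from the proof of~\cite[Theorem~2.1]{Ce04}. Take $a_k\in\E_{0,m}\cap C(\overline\Omega)$ decreasing to $u_\mu$. Since $u_\mu$ is finite $\mu$-almost everywhere, we may pass to a subsequence with $\mu(\{a_k-1/k>u_\mu\})<2^{-k-1}\eps^m$. Put $a=\sup_k(a_k-1/k)$. It differs from the maximum of its first $l$ terms by at most $1/l$. Hence $a\in\E_{0,m}\cap C(\overline\Omega)$, $a\ge u_\mu$, and $\mu(\{a\ne u_\mu\})<\eps^m/2$. By (F3), $H_m(a)\ge\one_{\{a=u_\mu\}}\mu$.

Write the last measure as $F\sigma_a+\mu_{\rm s}$, with $\mu_{\rm s}$ singular with respect to $\sigma_a$. For a large $N$ and a suitable compact set $E$ with $\sigma_a(E)=0$, the measure $\nu=\min\{F,N\}\sigma_a+\one_E\mu_{\rm s}$ satisfies
\[
\nu\le\mu,\qquad\nu\le H_m(a),\qquad\nu\le N\sigma_a\ \text{ off }E,\qquad(\mu-\nu)(\Omega)<\eps^m.
\]
Let $e=u_{\mu-\nu}$ and
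\[
f=\sup\{\psi\in\SH_m(\Omega):\psi\le0,\ \psi\le a+\eps\rho+e\text{ on }G\}.
\]
Then $f\ge a+\eps\rho+e$, with equality on $G$. Thus $f\in\F_m^a$ and $H_m(f)\ge\mu$. By balayage, $H_m(f)$ is carried by $G^+$. By (F1) and (F2), $M(f)\le\mu(\Omega)+o(1)$.

We claim that the positive measure
\[
\lambda=\one_{G^+}\sigma_f-\one_G\sigma_a+|e|\,dV
\]
has mass $o(1)$. By (F5) and~\eqref{sigma-bound}, $\|e\|_{L^1}$ and $\sigma_{\eps\rho+e}(G)$ are $O(\eps)$. In case (B) it remains to consider the compact set $G^+\setminus G$. By (F4), $u_\mu+\eps\rho+e\le f\le u_\mu$, so $f\to u_\mu$ in $L^1$ as $\eps\to0$. Hence $\limsup\sigma_f(G^+\setminus G)\le\sigma_{u_\mu}(G^+\setminus G)=0$.

\emph{Step 2: choice of slices.} Fix a radial mollifier $\kappa$ on $\C^n$, of radius less than the distance from $\supp\omega$ to $\partial\Omega$, such that $\|\omega*\kappa-\omega\|_\infty<\eps$. Divide a fixed cube containing $\{|t|\le R\}$ into small cubes $Q_j$, of volumes $|Q_j|$. By uniform continuity, we may take them so small that
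\begin{equation}\label{mesh}
\|(\omega\tau)*\kappa-\omega\|_\infty<2\eps,\qquad\Bigl|\int_\Omega\omega a\,(\tau-1)\,dV\Bigr|<\eps
\end{equation}
for every function $\tau(t)\ge0$ with mean value $1$ on each $Q_j$.

Let $\mathfrak m(t)$ be the mass of $\Delta a(\cdot,t)$ on the slice of $G$ at $t$. It is integrable by~\eqref{sigma-bound}. Almost every $t$ has the following three properties: it is a Lebesgue point of $\mathfrak m$; the measure $\Delta a(\cdot,t)$ does not charge the slice of $E$; and the projection of $\lambda$ to $\C^{m-1}$ has a finite derivative $\lambda'(t)$ with respect to volume. Choose such a point $t_j$ in the interior $Q_j^\circ$, with $\lambda'(t_j)$ at most the mean of $\lambda'$ on $Q_j$. Then
\begin{equation}\label{lambda-small}
\sum_j|Q_j|\,\lambda'(t_j)\le\lambda(\Omega)=o(1).
\end{equation}

Put $O_j=(G\setminus E)\cap(\C^p\times Q_j^\circ)$. Choose a compact set $A_j\times\{t_j\}\subset O_j$ such that $\Delta a(\cdot,t_j)$ gives $A_j$ mass at least $\mathfrak m(t_j)-\eps$. Lemma~\ref{lem:slice} on $O_j$ provides $b_j$, $\varphi_j$ and $\alpha_j'$. Define
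\[
u=f+\sum_j(b_j-a-\eps\rho),
\]
each summand being extended by zero. On $O_j$ we have $u=b_j+e$, and $u=f$ outside a compact subset of $\bigcup_jO_j$. Thus $u$ is $m$-subharmonic and nonpositive, and it lies above $f$ plus a large multiple of $\rho$. Hence $u\in\F_m^a$ and $M(u)=M(f)$. The measure $H_m(u)$ is carried by $G^+$. It dominates $\mu$, since $H_m(b_j+e)\ge\nu+(\mu-\nu)$ on $O_j$. In particular, $u\le u_\mu\le a$ by (F4).

Let $\tau_j(t)$ be a smooth probability density, radially decreasing about $t_j$. We take its support so small that it lies in $Q_j^\circ$, that Lemma~\ref{lem:slice}(iii) holds on it, and that
\[
\int\tau_j\,\mathfrak m\,dV(t)\le\mathfrak m(t_j)+\eps,\qquad\int_\Omega\tau_j\,d\lambda\le\lambda'(t_j)+\eps.
\]
Put $\tau=\sum_j|Q_j|\tau_j$. On $G$ we have $u-a=(u-f)+\eps\rho+e$. Therefore Lemma~\ref{lem:slice}(iii) and~\eqref{lambda-small} give
\begin{equation}\label{u-close}
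\int_G\tau\,|u-a|\,dV=o(1).
\end{equation}

\emph{Step 3: competitors of equal mass.} Let $v\in\F_m$, $v\le u$ and $M(v)=M(u)$. Since $u-f$ has compact support in $G$ and $\Delta_x\tau_j=0$,
\[
\int_{G^+}\tau_j\,d\sigma_u=\int_{G^+}\tau_j\,d\sigma_f\le\mathfrak m(t_j)+\lambda'(t_j)+2\eps.
\]
The measure $\one_{G^+}\tau_j\sigma_u$ dominates $\alpha_j'\otimes\tau_j\,dV(t)$, whose mass is at least $\mathfrak m(t_j)-\eps$. Their difference thus has mass at most $\lambda'(t_j)+3\eps$. Lemma~\ref{lem:linear}, with $\psi=\varphi_j(x)\tau_j(t)$, and Lemma~\ref{lem:slice}(ii) yield
\[
\int_\Omega\tau_j(u-v)\,dV\le\int_{G^+}\varphi_j\tau_j\,d\sigma_u\le\eps+(R^2+4)\bigl(\lambda'(t_j)+3\eps\bigr).
\]
Multiply by $|Q_j|$ and sum. With~\eqref{lambda-small} and~\eqref{u-close}, this gives $\int\omega\tau(a-v)\,dV=o(1)$.

We now pass from the slices to the whole domain. We have $v\le v*\kappa$ on $\supp\omega$, and $\|v\|_{L^1}\le C$ by (F5). Hence~\eqref{mesh} gives
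\[
\int\omega a\,dV-o(1)\le\int\omega\tau v\,dV\le\int\bigl((\omega\tau)*\kappa\bigr)v\,dV\le\int\omega v\,dV+C\eps.
\]
Since $u\le a$, we obtain $\int\omega(u-v)\,dV=o(1)$. Fix $\eps$ so small that $M(u)<\mu(\Omega)+\eps_0$ and~\eqref{almost} holds with $\eta=0$.

\emph{Step 4: existence of $\eta>0$.} If no positive $\eta$ works, there are $v_k\le u$ in $\F_m$ with $M(v_k)\le M(u)+1/k$ and $\int\omega(u-v_k)\,dV\ge\eps_0$. By (F5), we may assume that $v_k$ converges in $L^1_{\rm loc}$ to an $m$-subharmonic function $v\le u$. The functions $(\sup_{l\ge k}v_l)^*$ decrease to $v$, and by (F1) their masses are at most $M(u)$. Thus $v\in\F_m$ and $M(v)=M(u)$, while $\int\omega(u-v)\,dV\ge\eps_0$. This contradicts Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domination}]
Take nonnegative $\omega_k\in C_c(\Omega)$ increasing to $1$, and put $\mu_0=\mu$ and $\eps_1=\eps/2$. For $k\ge1$, apply Proposition~\ref{prop:step} to $(\mu_{k-1},\omega_k,\eps_k)$ to obtain $u_k$ and $\eta_k$. Then set
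\[
\mu_k=H_m(u_k),\qquad\eps_{k+1}=\tfrac12\min\{\eps_k,\eta_k\}.
\]
Each $\mu_k$ again satisfies the hypotheses of the theorem. The measures $\mu_k$ increase and have bounded masses. By (F4) and (F1), the functions $u_k$ decrease to some $u\in\F_m$ with $H_m(u)=\lim\mu_k$. Hence $u\in\F_m^a$, $H_m(u)\ge\mu$, and
\[
M(u)<\mu(\Omega)+\eps,\qquad M(u)\le M(u_k)+\sum_{l>k}\eps_l\le M(u_k)+\eta_k.
\]
Let $v\in\F_m$ satisfy $v\le u$ and $M(v)=M(u)$. Then~\eqref{almost} applies to $v$ and each $u_k$, so
\[
\int_\Omega\omega_k(u-v)\,dV\le\int_\Omega\omega_k(u_k-v)\,dV<\eps_k.
\]
Letting $k\to\infty$ gives $u=v$ almost everywhere, and hence everywhere. Thus $u$ is minimal.
\end{proof}

\end{document}
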